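\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}

\begin{document}

\title{Non-rainbow repeats and paths with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conlon and Tyomkyn showed that a proper edge-colouring of $K_n$ needs $\Omega(n^2)$ colours to avoid two vertex-disjoint colour-isomorphic rainbow copies of a fixed tree. We show that a single repeated colour lowers the exponent from $2$ to $4/3$. There is one proper colouring with $O(n^{4/3})$ colours in which no connected non-rainbow graph, of any size, appears twice disjointly, and this is tight for every tree with exactly one pair of edges of the same colour. The case of the path with three edges confirms a conjecture of Conlon and Tyomkyn. We also consider the problem of Krueger that motivated their work: for odd $v$, how many colours are needed on $K_n$ if every path with $v$ vertices is to receive at least $(v+1)/2$ colours? We prove that the answer is $n^{2-\Theta(1/v)}$, so the exponent tends to $2$. The previous lower bounds did not go beyond $n^{3/2}$ for any $v$.
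\end{abstract}

\section{Introduction}\label{sec:intro}

Two subgraphs of an edge-coloured graph are \emph{colour isomorphic} if some isomorphism between them preserves the colour of every edge. A family of $k$ vertex-disjoint colour-isomorphic subgraphs is called a set of $k$ \emph{repeats}. Conlon and Tyomkyn~\cite{CT} introduced the function $f_k(n,H)$, the least number of colours in a proper edge-colouring of $K_n$ without $k$ repeats of the graph $H$. They proved, among other things, that $f_2(n,H)$ is quadratic exactly when $H$ is a forest. Later work has concentrated on graphs containing cycles. Janzer~\cite{Ja} showed that the exponent of $f_2(n,C_{2\ell})$ tends to $2$, Xu, Zhang, Jing and Ge~\cite{XZJG} gave algebraic upper bounds for $C_4$, and Xu and Ge~\cite{XG} treated subdivisions.

The repeats found in~\cite{CT} can all be taken to be rainbow. That paper ends with questions about what happens when colours recur within a single copy, and these questions are our subject.

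\begin{definition}
A \emph{pattern} is a properly edge-coloured graph $P$. A \emph{copy} of $P$ in an edge-coloured graph is a copy of the underlying graph in which two edges have the same colour if and only if they do in $P$. We write $f_k(n,P)$ for the least number of colours in a proper edge-colouring of $K_n$ with no $k$ vertex-disjoint colour-isomorphic copies of $P$.
\end{definition}

If $P$ is a rainbow tree, then $f_2(n,P)=\Theta(n^2)$. The smallest connected pattern which is not rainbow is the path with three edges coloured $a,b,a$. For this pattern, Conlon and Tyomkyn observed that $f_2(n,P)$ lies between $\Omega(n^{4/3})$ and $O(n^{3/2})$ and conjectured that the lower bound is correct. Our first theorem confirms this in a much stronger form, with one colouring that handles all connected non-rainbow patterns at once.

\begin{theorem}\label{thm:two}
The following hold.
\begin{itemize}
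\item[(i)] For every $n\geq 2$, there is a proper edge-colouring of $K_n$ with fewer than $16n^{4/3}$ colours in which any two vertex-disjoint colour-isomorphic connected subgraphs are rainbow. In particular, $f_2(n,P)=O(n^{4/3})$ for every connected pattern $P$ which is not rainbow.
\item[(ii)] If $P$ is a tree with exactly one pair of edges of the same colour, then $f_2(n,P)=\Theta(n^{4/3})$.
\end{itemize}
\end{theorem}

Thus, for two repeats, no tree pattern has an exponent strictly between $4/3$ and $2$. Moreover, the exponent in (ii) does not depend on the size of the tree or on how far apart the two special edges are. For more repeats, we obtain an infinite sequence of exact exponents.

\begin{theorem}\label{thm:k}
Let $k\geq 2$ and let $P$ be a tree pattern in which only one colour is used more than once. If this colour is used more than $(2k)!/2$ times, always on edges containing a leaf, then
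$$f_k(n,P)=\Theta(n^{2k/(2k-1)}).$$
\end{theorem}

We now turn to the problem from which the study of repeats arose. It belongs to the generalised Ramsey theory of Erd\H{o}s and Gy\'arf\'as~\cite{EG}, where colourings need not be proper. Krueger~\cite{Kr} studied the number of colours needed on $K_n$ so that every path with $v$ vertices receives at least $q$ colours. He determined its order of magnitude except when $v$ is odd and $q=(v+1)/2$, the value separating the linear range from the quadratic one. Write $g(n,v)$ for the number of colours needed in this remaining case. The local lemma gives $g(n,v)=O(n^{2-2/(v-1)})$, while the best lower bound for $v\geq 9$ has been $n^{3/2}$ up to a logarithmic factor, however large $v$ is. Conlon and Tyomkyn asked whether the exponent tends to $2$. We show that it does and find the rate up to a factor of about $3$.

\begin{theorem}\label{thm:paths}
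For every odd $v\geq 9$, there are constants $c,c'>0$ such that, for all sufficiently large $n$,
$$c\,n^{2-1/\lfloor (v+3)/6\rfloor}\leq g(n,v)\leq c'\,n^{2-2/(v-1)}.$$
\end{theorem}

Conlon and Tyomkyn asked the same question for the pattern formed by two repeats of a path sharing an endpoint. There the answer is negative, for a simple reason recorded in Proposition~\ref{prop:square}. Theorem~\ref{thm:paths} therefore has to come from a different configuration. We use a cyclic sequence of colours, with consecutive colours linked by repeated two-edge paths.

Our results do not settle the central problems of~\cite{CT} about rainbow cycles. In particular, we do not determine $f_2(n,C_4)$ or $f_2(n,C_6)$, nor do we find the exact exponent of $g(n,v)$.

Section~\ref{sec:prelim} contains some simple tools. We prove Theorems~\ref{thm:two} and~\ref{thm:k} in Section~\ref{sec:patterns} and Theorem~\ref{thm:paths} in Section~\ref{sec:paths}. Section~\ref{sec:open} lists some open problems. Implied constants may depend on everything except $n$.

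\section{Preliminary Observations}\label{sec:prelim}

Our upper bounds use a classical colouring. If $A$ is a subset of a vector space $W$ over $\F_2$, the \emph{sum colouring} of the complete graph on $A$ gives the edge $xy$ the colour $x+y$. It is proper and has fewer than $|W|$ colours. Its repeats are easy to describe.

\begin{lemma}\label{lem:translate}
In a sum colouring, every colour-preserving isomorphism $\phi$ between connected subgraphs is a translation $x\mapsto x+w$.
\end{lemma}

\begin{proof}
For each edge $xy$ we have $\phi(x)+\phi(y)=x+y$, so $\phi(x)+x=\phi(y)+y$. By connectivity, $\phi(x)+x$ is constant.
\end{proof}

The sum colouring already deals with repeats that share an endpoint. The following is essentially the observation of Alon, Grytczuk, Ha{\l}uszczak and Riordan~\cite{AGHR} that this colouring is nonrepetitive.

\begin{prop}\label{prop:square}
There is a proper edge-colouring of $K_n$ with fewer than $2n$ colours in which no two colour-isomorphic paths, of any positive length, share an endpoint and are otherwise disjoint.
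\end{prop}

\begin{proof}
Take the sum colouring on $n$ points of $\F_2^m$, where $n\leq 2^m<2n$. The sum of the colours on a path equals the sum of its endpoints. Hence two colour-isomorphic paths with one common endpoint also share the other.
\end{proof}

For lower bounds on $f_k$, we use an ordered version of the auxiliary graph from~\cite{CT}, which is closely related to the colour energy of Pohoata and Sheffer~\cite{PS}. Given a properly coloured graph $G$, let $\cF_k(G)$ be the graph whose vertices are the ordered $k$-tuples of distinct vertices of $G$. Two tuples $(x_1,\dots,x_k)$ and $(y_1,\dots,y_k)$ are adjacent if $x_1y_1,\dots,x_ky_k$ are distinct edges of one colour, which we also regard as the colour of this edge of $\cF_k(G)$. Adjacent tuples are disjoint.

\begin{lemma}\label{lem:core}
For all $k\geq 2$ and $K\geq 1$, there is $c_0>0$ such that if $K_m$, with $m\geq 2$, is properly coloured with at most $c_0m^{k/(k-1)}$ colours, then $\cF_k(K_m)$ has a non-empty subgraph of minimum degree at least $K$.
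\end{lemma}

\begin{proof}
Suppose that $C$ colours are used. The average size of a colour class is
$$M=\binom m2\Big/C\geq \frac{m^{(k-2)/(k-1)}}{4c_0},$$
which is at least $2k$ if $c_0$ is small. A class with $t$ edges gives $2^{k-1}t(t-1)\cdots(t-k+1)$ edges of $\cF_k(K_m)$. By convexity,
$$e(\cF_k(K_m))\geq C\,2^{k-1}(M/2)^k=\frac12\binom m2M^{k-1}\geq\frac{m^k}{8(4c_0)^{k-1}}.$$
For small $c_0$ this exceeds $Km^k$, so repeatedly deleting vertices of degree less than $K$ leaves a non-empty graph.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $\cF'\subseteq\cF_k(G)$ have minimum degree at least $K$. Let $Z$ be a set of vertices of $G$ and $S$ a set of colours, with $k|Z|+|S|<K$. Then every vertex of $\cF'$ has a neighbour in $\cF'$ which avoids $Z$ and is joined to it by a colour outside $S$.
\end{lemma}

\begin{proof}
Since the colouring is proper, a neighbour of a given tuple is determined by the colour joining them. It is also determined by its entry in any one prescribed coordinate. So at most $k|Z|+|S|$ neighbours are excluded.
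\end{proof}

In particular, if $K>(k^2+1)t$, we can greedily find $k$ repeats of any rainbow tree with at most $t$ vertices in $\cF'$, adding one leaf at a time.

\section{Non-rainbow Patterns}\label{sec:patterns}

We begin with the upper bounds. By Lemma~\ref{lem:translate}, a non-rainbow repeat in a sum colouring on $A$ will produce a three-dimensional affine subspace in $A$, so we need a large set containing no such subspace. We take the graph of a norm. Norms were brought into extremal graph theory by Koll\'ar, R\'onyai and Szab\'o~\cite{KRS}, and the search for such sets is an additive relative of the box problem studied by Katz, Krop and Maggioni~\cite{KKM}. The next lemma is elementary and we claim no priority for it, but we include a full proof.

\begin{lemma}\label{lem:cube}
Let $q$ be a power of $2$ and let $N(x)=x^{1+q+q^2}$ be the norm from $\F_{q^3}$ to $\F_q$. Then
$$A=\{(x,N(x)):x\in\F_{q^3}\}\subseteq\F_{q^3}\times\F_q$$
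contains no three-dimensional affine subspace over $\F_2$.
\end{lemma}

\begin{proof}
For $x\in\F_{q^3}$, write $x_1=x$, $x_2=x^q$ and $x_3=x^{q^2}$, so that $N(x)=x_1x_2x_3$. Define
$$Q(x,h)=x_1x_2h_3+x_1h_2x_3+h_1x_2x_3,\qquad T(x,h,k)=\sum_{\pi\in S_3}x_{\pi(1)}h_{\pi(2)}k_{\pi(3)}.$$
In characteristic $2$, the $\F_q$-trilinear form $T$ is the Moore determinant of its arguments, so it vanishes exactly when they are linearly dependent over $\F_q$. The function $Q$ is $\F_q$-linear in its second argument and satisfies
$$Q(h,h)=N(h),\qquad Q(\alpha x+\beta y,h)=\alpha^2Q(x,h)+\beta^2Q(y,h)+\alpha\beta\,T(x,y,h)$$
for $\alpha,\beta\in\F_q$. Since $N(x+h)=N(x)+Q(x,h)+Q(h,x)+N(h)$, we obtain
\begin{equation}\label{eq:second}
N(x)+N(x+h)+N(x+k)+N(x+h+k)=T(x,h,k)+Q(h,k)+Q(k,h).
\end{equation}

Suppose that $A$ contains a three-dimensional affine subspace. Its projection to the first coordinate is a set $x+W$, where $W$ is a three-dimensional $\F_2$-subspace, and $N$ is $\F_2$-affine on $x+W$. By~\eqref{eq:second},
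\begin{equation}\label{eq:flat}
T(y,h,k)=Q(h,k)+Q(k,h)\quad\text{for all }y\in x+W\text{ and }h,k\in W.
\end{equation}
Let $h,k,l$ be an $\F_2$-basis of $W$. If $k=\lambda h$ with $\lambda\in\F_q$, then~\eqref{eq:flat} gives $(\lambda+\lambda^2)N(h)=0$, which is impossible as $\lambda\notin\{0,1\}$. Hence $h$ and $k$ are independent over $\F_q$. Comparing~\eqref{eq:flat} at $y=x$ and $y=x+l$ gives $T(l,h,k)=0$, so $l=\alpha h+\beta k$ for some $\alpha,\beta\in\F_q$.

We have $T(x,h,l)=\beta T(x,h,k)$. Applying~\eqref{eq:flat} to both sides gives
$$\alpha N(h)+\beta Q(h,k)+\alpha^2N(h)+\beta^2Q(k,h)=\beta Q(h,k)+\beta Q(k,h).$$
Together with the same identity with $h$ and $k$ interchanged, this yields
\begin{equation}\label{eq:system}
(\alpha^2+\alpha)N(h)=(\beta^2+\beta)Q(k,h),\qquad(\alpha^2+\alpha)Q(h,k)=(\beta^2+\beta)N(k).
\end{equation}
Put $\theta=k/h$ and let $e_1,e_2,e_3$ be the elementary symmetric functions of $\theta_1,\theta_2,\theta_3$. Regarded as a linear system in $\alpha^2+\alpha$ and $\beta^2+\beta$, \eqref{eq:system} has determinant
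$$N(h)N(k)+Q(h,k)Q(k,h)=N(h)^2(e_3+e_1e_2)=N(h)^2(\theta_1+\theta_2)(\theta_2+\theta_3)(\theta_3+\theta_1).$$
Since $\theta\notin\F_q$, its three conjugates are distinct and the determinant is non-zero. Therefore $\alpha^2+\alpha=\beta^2+\beta=0$. This means that $\alpha,\beta\in\F_2$, contradicting the choice of $h,k,l$ as a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
Let $q$ be a power of $2$ with $n\leq q^3<8n$ and take the sum colouring on $n$ points of the set $A$ from Lemma~\ref{lem:cube}. It uses fewer than $q^4<16n^{4/3}$ colours.

Let $H$ and $H'$ be vertex-disjoint colour-isomorphic connected subgraphs. By Lemma~\ref{lem:translate}, $V(H')=V(H)+w$ for some $w$. Suppose that $H$ has two edges of the same colour. Their endpoints are four distinct points with sum zero, so they form an affine plane $R$ over $\F_2$. Its translate $R+w$ lies in $V(H')$ and is therefore disjoint from $R$. Hence $R\cup(R+w)$ is a three-dimensional affine subspace of $A$, contradicting Lemma~\ref{lem:cube}.
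\end{proof}

For more repeats, we use the following theorem of Koll\'ar, R\'onyai and Szab\'o.

\begin{theorem}[\cite{KRS}]\label{thm:KRS}
Let $q$ be a prime power and let $N$ be the norm from $\F_{q^t}$ to $\F_q$. If $d_1,\dots,d_t\in\F_{q^t}$ are distinct, then at most $t!$ elements $x\in\F_{q^t}$ satisfy $N(x+d_i)=1$ for all $i$.
\end{theorem}

\begin{prop}\label{prop:upperk}
For every $k\geq 2$, there is a proper edge-colouring of $K_n$ with $O(n^{2k/(2k-1)})$ colours in which no connected subgraph with more than $(2k)!/2$ edges of one colour belongs to a set of $k$ repeats.
\end{prop}

\begin{proof}
Let $q$ be the least power of $2$ with $q^{2k-1}\geq n$. The set $A$ of elements of norm $1$ in $\F_{q^{2k}}$ has $(q^{2k}-1)/(q-1)\geq n$ elements. The sum colouring on $n$ of them uses $O(n^{2k/(2k-1)})$ colours.

By Lemma~\ref{lem:translate}, $k$ repeats of a connected subgraph $H$ have the form $H+w_1,\dots,H+w_k$. Fix a colour $s$ and let $x$ be an endpoint of an edge of $H$ with that colour. Then the $2k$ points $x+w_i$ and $x+s+w_i$ are distinct and lie in $A$. In particular, the $2k$ shifts $w_i$ and $s+w_i$ are distinct. By Theorem~\ref{thm:KRS}, there are at most $(2k)!$ such $x$, so $H$ has at most $(2k)!/2$ edges of colour $s$.
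\end{proof}

The lower bounds hold for a somewhat larger class of trees than we need.

\begin{prop}\label{prop:lower}
Let $P$ be a tree pattern in which exactly one colour $a$ is used more than once. Suppose that, after the edges of colour $a$ are deleted, some component $T_0$ meets all of the deleted edges.
\begin{itemize}
\item[(i)] We have $f_2(n,P)=\Omega(n^{4/3})$.
\item[(ii)] If every other component is a single vertex, then $f_k(n,P)=\Omega(n^{2k/(2k-1)})$ for every $k\geq 2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $K=(k^2+1)|P|+1$, where $k=2$ in part (i). Consider a proper colouring of $K_n$ with $C\leq cn^{2k/(2k-1)}$ colours, where $c$ is a small constant and $n$ is large.

Suppose first that $I$ is a set of at least $n^2/(36KC)$ edges, all of the same colour $s$. Let $U$ contain one endpoint of each edge of $I$ and write $\bar u$ for the other endpoint of the edge containing $u\in U$. The vertices $\bar u$ are distinct and lie outside $U$, and no edge inside $U$ has colour $s$. Moreover,
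$$|U|\geq\frac{n^{(2k-2)/(2k-1)}}{36Kc},\qquad\text{so}\qquad C\leq c\,(36Kc)^{k/(k-1)}|U|^{k/(k-1)}.$$
If $c$ is small enough, Lemmas~\ref{lem:core} and~\ref{lem:extend} give $k$ rainbow repeats of $T_0$ inside $U$. Each edge of $P$ of colour $a$ has exactly one end in $T_0$, and these ends are distinct. Whenever such an end is mapped to $u$, we map the other end to $\bar u$. This gives $k$ repeats of the subpattern $P_0$ consisting of $T_0$ and the edges of colour $a$.

In part (ii) we have $P_0=P$, so it suffices to take $I$ to be a largest colour class.

For part (i), we choose $I$ more carefully so that the two copies of $P_0$ can be extended. Repeatedly delete vertices of degree less than $K$ from $\cF_2(K_n)$ and call the remaining graph $\cF'$. At most $Kn^2$ edges are lost. Define a graph $R$ on $E(K_n)$ by joining two edges of the same colour if they give rise to one of the lost edges. Then $R$ has at least $n^2/4$ vertices and at most $Kn^2$ edges. By Tur\'an's theorem, it has an independent set of size at least $n^2/(4(8K+1))\geq n^2/(36K)$. Some colour appears on at least $n^2/(36KC)$ members of this set, and we let $I$ consist of these members.

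For distinct $u,u'\in U$, the edge joining $(u,u')$ to $(\bar u,\bar u')$ was not lost, so $(\bar u,\bar u')$ is a vertex of $\cF'$. The rest of $P$ consists of trees hanging from vertices of $P_0$ that were mapped to such pairs, and each of their edges has a colour used only once. We embed these trees in $\cF'$ one edge at a time by Lemma~\ref{lem:extend}, always avoiding the vertices and colours used so far. This gives two repeats of $P$.
\end{proof}

If a tree has exactly one pair of edges of the same colour, deleting them leaves three components, and the middle one meets both edges. Hence Theorem~\ref{thm:two}(ii) follows from Theorem~\ref{thm:two}(i) and Proposition~\ref{prop:lower}(i). Similarly, Theorem~\ref{thm:k} follows from Propositions~\ref{prop:upperk} and~\ref{prop:lower}(ii).

\section{Paths with Few Colours}\label{sec:paths}

Throughout this section, $v=2\ell+1$. A colouring of $K_n$, not necessarily proper, is \emph{admissible} if every path with $v$ vertices receives at least $\ell+1$ colours.

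The upper bound in Theorem~\ref{thm:paths} is the local lemma argument of Erd\H{o}s and Gy\'arf\'as~\cite{EG}. In a uniformly random colouring with $C$ colours, a given path with $2\ell$ edges receives at most $\ell$ colours with probability $O(C^{-\ell})$. It shares an edge with $O(n^{2\ell-1})$ other such paths, so $C=O(n^{2-1/\ell})$ colours suffice. The lower bound is the case $j=\lfloor(v-3)/6\rfloor$ of the following result.

\begin{theorem}\label{thm:j}
If $j\geq 1$ and $v\geq 6j+3$ is odd, then $g(n,v)=\Omega(n^{2-1/(j+1)})$.
\end{theorem}

We first pass to a properly coloured subgraph whose colour classes all have the same size.

\begin{lemma}\label{lem:clean}
Let $n$ be large and consider an admissible colouring of $K_n$ with $C\leq n^2/(80v)$ colours. Put $\mu=\lfloor n^2/(80vC)\rfloor$. Then there is a partition $V(K_n)=X\cup Y$ and a family of $N\geq n^2/(10\mu)$ edge-disjoint monochromatic matchings between $X$ and $Y$, each with exactly $\mu$ edges.
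\end{lemma}

\begin{proof}
For a vertex $z$ and a colour $s$, consider the star formed by all edges of colour $s$ at $z$, and call it \emph{large} if it has at least $4v$ edges. Let $B$ be the bipartite graph between vertices and large stars in which each star is joined to its leaves. There are at most $e(B)/(4v)$ large stars.

Suppose that $e(B)>4vn$. Then $e(B)>2v|V(B)|$, so $B$ has a subgraph of minimum degree greater than $2v$. Starting from a vertex $x_0$ of $K_n$ in this subgraph, we build a path $x_0z_1x_1\dots z_\ell x_\ell$. Distinct stars with leaf $x_{i-1}$ have distinct centres, so within the subgraph we can choose such a star with an unused centre $z_i$, and then an unused leaf $x_i$ of that star. The resulting path has at most $\ell$ colours, a contradiction.

We may therefore delete all edges of large stars at a cost of at most $4vn$ edges. Choose a partition $X\cup Y$ with at least half of the remaining edges crossing and keep only these, of which there are at least $n^2/5$. Every colour class now has maximum degree less than $4v$, so it splits into at most $8v$ matchings. Cut each matching into pieces of size $\mu$, discarding fewer than $\mu$ edges. At most $8vC\mu\leq n^2/10$ edges are discarded in total, so $N\mu\geq n^2/10$.
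\end{proof}

We refer to these matchings as \emph{classes} and write $G$ for their union. The next lemma identifies the configurations we shall look for. A \emph{linear forest} is a vertex-disjoint union of paths.

\begin{lemma}\label{lem:pad}
If $\mu\geq 2v$, then $G$ contains no linear forest with $V\leq v$ vertices and $E\geq 1$ edges whose edges come from at most $K$ classes, where
\begin{equation}\label{eq:excess}
V\leq 2(E-K)+1.
\end{equation}
\end{lemma}

\begin{proof}
Suppose there is such a forest. Choose a class that it meets and add $\lfloor(v-V)/2\rfloor$ further edges of that class, all disjoint from the forest. In the new linear forest, the number of edges exceeds the number of colours by at least
$$E-K+\Big\lfloor\frac{v-V}{2}\Big\rfloor\geq\frac{V-1}{2}+\frac{v-V-1}{2}=\ell-\frac12,$$
and hence by at least $\ell$. This forest has at most $v$ vertices, so it is contained in a path of $K_n$ with $v$ vertices. That path has $2\ell$ edges and at most $\ell$ colours, contradicting admissibility.
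\end{proof}

The idea of the proof of Theorem~\ref{thm:j} is as follows. Link two classes if they share two vertices of $X$. Such a link consists of two disjoint two-edge paths. A chain of $s$ disjoint links through $s+1$ distinct classes has $V=6s$ and $E-K=3s-1$, so it misses~\eqref{eq:excess} by exactly one. Any coincidence between the two ends of the chain repairs this. We find a coincidence as in the proof of the Moore bound, by growing a tree of chains until it runs out of vertices.

\begin{proof}[Proof of Theorem~\ref{thm:j}]
Suppose that there is an admissible colouring with $C\leq cn^{2-1/(j+1)}$ colours, where $c=c(v)$ is small and $n$ is large. Apply Lemma~\ref{lem:clean} and put $d=\lfloor\mu/400\rfloor$. If $c$ is small enough, then
\begin{equation}\label{eq:big}
d^{\,j+1}>n.
\end{equation}
For a class $a$, let $D_a\subseteq X$ be the set of its $\mu$ endpoints in $X$. For $x\in D_a$, write $a(x)\in Y$ for the partner of $x$ in $a$, and for $p\subseteq D_a$ put $a(p)=\{a(x):x\in p\}$.

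Let $\Gamma$ be the bipartite graph between the classes and the two-element subsets of $X$, called \emph{pairs}, in which $a$ is joined to $p$ if $p\subseteq D_a$. It has $N\binom\mu2>N\mu^2/4$ edges. Repeatedly delete classes of degree less than $\mu^2/10$ and pairs of degree less than $\mu/40$. This removes at most
$$\frac{N\mu^2}{10}+\frac{n^2}{2}\cdot\frac{\mu}{40}\leq\Big(\frac1{10}+\frac18\Big)N\mu^2<\frac{N\mu^2}4$$
edges, so a non-empty graph $\Gamma'$ remains.

\medskip
\noindent\emph{The tree.} We construct a rooted tree of depth $j+1$ in which every node of depth at most $j$ has $d$ children. The nodes of depth at most $j$ are labelled alternately by classes and pairs of $\Gamma'$, with adjacent nodes having adjacent labels. The root is labelled by a class if $j$ is even and by a pair if $j$ is odd, so that the nodes of depth $j$ are labelled by classes. The children of a node of depth $j$ with label $a$ are labelled by one-element subsets of $D_a$. We speak of \emph{class nodes} and \emph{set nodes}, the latter being labelled by pairs or singletons. Different nodes may have the same label.

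Each node \emph{exposes} at most four vertices of $G$, as follows.
\begin{itemize}
\item The root exposes $p$ if its label is a pair $p$, and nothing otherwise.
\item A set node with label $p$ whose parent has label $a$ exposes $p\cup a(p)$.
\item A class node with label $b$ whose parent has label $p$ exposes $b(p)$.
\end{itemize}
We claim that the labels can be chosen so that
\begin{equation}\label{eq:local}
\text{no node exposes a vertex which is also exposed by one of its ancestors or siblings.}
\end{equation}
Indeed, choose the labels one at a time, working downwards. At each step we must avoid a set $Z$ of at most $4(j+1)+4d<\mu/80$ vertices. If the parent has label $a$, each vertex of $Z$ rules out at most one element of $D_a$. This excludes fewer than $\mu/80$ singletons and fewer than $\mu^2/80$ pairs, so a choice remains. If the parent has label $\{x,u\}$, each $y\in Z$ rules out at most two classes, namely those containing $xy$ and $uy$. This excludes fewer than $\mu/40$ classes, so again a choice remains.

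\medskip
\noindent\emph{A shortest coincidence.} By~\eqref{eq:big}, there are two distinct nodes which expose a common vertex. Choose such nodes $\nu$ and $\nu'$ at minimum distance in the tree, let $z$ be a vertex that they both expose and let $\Pi$ be the path of the tree joining them. By minimality, any two nodes of $\Pi$, other than $\nu$ and $\nu'$ together, expose disjoint sets. By~\eqref{eq:local}, $\nu$ and $\nu'$ are not siblings and neither is an ancestor of the other. In particular, both have their parents in the interior of $\Pi$.

Let $s$ be the number of set nodes in the interior of $\Pi$. They are all labelled by pairs, and $\Pi$ contains exactly $s+1$ class nodes. We have $s\geq 1$, since otherwise $\nu$ and $\nu'$ would be siblings. We also have $s\leq j$. Indeed, if $i\in\{0,1,2\}$ of the two ends are set nodes, then $\Pi$ has length $2s+i$, and this is at most $2j+i$ because class nodes have depth at most $j$.

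For each interior set node of $\Pi$, with label $p$ and with neighbours on $\Pi$ labelled $a$ and $b$, take the two paths
$$a(x)\,x\,b(x),\qquad x\in p.$$
Let $F$ be the union of these $2s$ paths. Each of their $6s$ listed vertices is exposed by a node of $\Pi$. The vertex $x$ is exposed by the set node, while $a(x)$ is exposed by whichever of the set node and its neighbour labelled $a$ is the child of the other, and likewise for $b(x)$. Listed vertices assigned in this way to the same node are distinct, and none is assigned to an end of $\Pi$ which is a set node. It follows that all $6s$ vertices are distinct unless $\nu$ and $\nu'$ are both class nodes. In every case, $F$ has $4s$ edges, which come from at most $s+1$ classes.

If $\nu$ is a set node with label $p$ and its parent has label $a$, let $e(\nu)$ be the edge $x\,a(x)$ with $x\in p$ that contains $z$. Define $e(\nu')$ in the same way. The classes of these edges are among the $s+1$ already counted. There are now three cases.

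\smallskip
\emph{Both $\nu$ and $\nu'$ are class nodes.} Their parents are distinct interior set nodes. The two vertices exposed by $\nu$ are ends of the two paths belonging to its parent, one on each, and the same holds for $\nu'$. The only coincidences in $F$ are between these two sets of vertices, and there is at least one. Each coincidence joins two of the paths end to end, and no path is involved twice. So $F$ is a linear forest with $V\leq 6s-1$ and $E=4s$, and we may take $K=s+1$.

\smallskip
\emph{Exactly one of them, say $\nu'$, is a set node.} Then $z\in Y$ is an end of one of the paths of $F$, while the other end of $e(\nu')$ is not in $F$. Adding $e(\nu')$ to $F$ gives a linear forest with $V=6s+1$ and $E=4s+1$, and we may take $K=s+1$.

\smallskip
\emph{Both are set nodes.} The edges $e(\nu)$ and $e(\nu')$ both contain $z$ and are disjoint from $F$. If they are distinct, adding them gives a linear forest with $V=6s+3$ and $E=4s+2$, and we may take $K=s+1$. If they coincide, then the parents of $\nu$ and $\nu'$, which are distinct class nodes, have the same label. In this case $F$ itself has $V=6s$ and $E=4s$, and we may take $K=s$.

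\smallskip
In all cases~\eqref{eq:excess} holds and $V\leq 6j+3\leq v$. This contradicts Lemma~\ref{lem:pad} and completes the proof.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection*{Paths}
Theorem~\ref{thm:paths} places the exponent of $g(n,v)$ between $2-(6+o(1))/v$ and $2-(2+o(1))/v$ as $v\to\infty$. It would be interesting to find the right constant. In our tree, the children of a class node are labelled by disjoint pairs, so only about $\mu$ of the roughly $\mu^2$ available pairs are used. If all of them could be used, the constant $6$ would drop to $4$. The obstacle is that two branches whose pairs share a vertex no longer form a linear forest.

\subsection*{Other trees}
Proposition~\ref{prop:lower} does not cover every tree with one repeated colour. The first case it misses is the path coloured $a,b,a,c,a$. Theorem~\ref{thm:two}(i) gives an upper bound of $O(n^{4/3})$ for this pattern, and we do not know whether that is tight. More generally, which exponents below $4/3$ occur for two repeats of a tree pattern?

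\subsection*{More repeats}
The bound $(2k)!/2$ in Theorem~\ref{thm:k} is inherited from the norm graph. For $k=2$, Theorem~\ref{thm:two}(i) and Proposition~\ref{prop:lower} show that two edges of the repeated colour are enough. How many are needed for $k\geq 3$?

\subsection*{Rainbow cycles}
Sum colourings are of no help for rainbow even cycles, because any four vertices of $A\cap(A+w)$ that are disjoint from their translates by $w$ give a repeated $C_4$. The question of Conlon and Tyomkyn of whether $f_2(n,C_4)$ is linear therefore seems to need a different idea.

\end{document}
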